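\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ov}{\overline}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Bounds for Multiple Vertex Coverings\\ by Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(H_1,\ldots,H_k)$ be the least order of a graph in which every vertex lies
in an induced copy of every $H_i$. We improve the bound $f\le2\sum(n(H_i)-1)$ of
F\"uredi, Mubayi, and West. For $k$ graphs of order $n$, the maximum of $f$ is
$2kn-\Theta(k^{3/2}n^{1/2})$ when $3\le k\le n^{1-\varepsilon}$, and it is
asymptotic to $2kn$ if and only if $k=o(n/\log n)$. For two graphs of orders
$m\le n$, the maximum is asymptotic to $2(m+n)$ if and only if $m\to\infty$.
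Thus a clique and an independent set need not be the extremal pair, which answers
a question of the same authors.
\end{abstract}

\section{Introduction}

F\"uredi, Mubayi, and West \cite{FMW} called a graph
$(H_1,\ldots,H_k)$-\emph{full} if every vertex lies in an induced copy of every
$H_i$, and they wrote $f(H_1,\ldots,H_k)$ for the least order of such a graph.
Entringer, Goddard, and Henning had earlier settled the case of a clique and an
independent set. Throughout, $n_i\ge2$ denotes the order of $H_i$, and $k\ge2$
unless we say otherwise.

\begin{theorem}[\cite{EGH}]\label{EGH}
If $m,n\ge2$, then $f(K_m,\ov K_n)=\lceil(\sqrt{m-1}+\sqrt{n-1})^2\rceil$.
\end{theorem}

\begin{theorem}[\cite{FMW}]\label{FMW}
$f(H_1,\ldots,H_k)\le2\sum_{i=1}^k(n_i-1)$.
\end{theorem}

These values agree for $K_n$ and $\ov K_n$. The first open problem in \cite{FMW}
asks whether $K_m$ and $\ov K_n$ always maximize $f$ among graphs of orders $m$
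and $n$. Later work has treated edge-colored graphs in which each vertex lies in
a clique of each color; see Goddard and Henning \cite{GH}, Holzman \cite{Ho}, and
Bitonti, Hogan, and Walker Mackay \cite{BHW}. Cliques of different colors share
at most one vertex, and the constant 2 is asymptotically optimal for a fixed
number of colors and cliques of equal order. An uncolored graph offers only two
colors, so these results do not decide how good Theorem \ref{FMW} is for unequal
orders or for $k\ge3$.

\begin{definition}
Let $F(n_1,\ldots,n_k)$ be the maximum of $f(H_1,\ldots,H_k)$ over all graphs of
orders $n_1,\ldots,n_k$. When all the orders equal $n$, we write $F_k(n)$.
\end{definition}

In Section 2 we give two constructions that improve Theorem \ref{FMW}, and in
Section 3 we prove a lower bound. For fixed $k$ and $n_1\ge\cdots\ge n_k$, they
yield
\begin{equation}\label{main}
\Omega\Big(\frac{n_1}{n_2}\Big)\le2\sum_i n_i-F(n_1,\ldots,n_k)
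\le O\Big(\frac{n_1\log n_2}{n_2}+\sqrt{n_1\log n_1}\Big).
\end{equation}
Hence $F\sim2\sum n_i$ if and only if $n_2\to\infty$. When $n_2\le\sqrt{n_1}$,
the two sides of (\ref{main}) differ by a factor $O(\log n_2)$. We also show that
the answer to the problem above is negative whenever $n$ is large and
$3\le m\le n-n^{4/5}$. Our first construction answers two further questions in
\cite{FMW}, due to Galvin and Jacobson.

In Section 4 we consider graphs of equal order. Here we find the order of the
second term:
\[
F_k(n)=2kn-\Theta_\varepsilon(k^{3/2}n^{1/2})\qquad\text{for }
3\le k\le n^{1-\varepsilon}.
\]
We also prove that $F_k(n)\sim2kn$ if and only if $k=o(n/\log n)$, and we find
the order of magnitude of $F_k(n)$ for all $k\le2^{n/2}$. Section 5 describes
what remains open.

Graphs are finite and simple. We write $n(G)$ for the order of $G$, $\Delta(G)$
for its maximum degree, and $d_G(x)$, $N(x)$, $N[x]$ for the degree,
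neighborhood, and closed neighborhood of a vertex. Copies are always induced, and
an \emph{embedding} is an isomorphism onto a copy. A \emph{homogeneous} set is a
clique or an independent set. Logarithms are natural. Complementing all the $H_i$
does not change $f$.

\section{General Upper Bounds}

We assemble full graphs from pieces. Given a graph $B$ whose vertices have colors
1 and 2, form $B^s$ by adding a vertex $z_s$ adjacent to exactly the vertices of
color $s$. We call $B$ a \emph{piece} for a list of graphs if both colors occur
and the following hold for every $H$ in the list:
\begin{itemize}
\item for $s=1,2$, the vertex $z_s$ lies in a copy of $H$ in $B^s$;
\item each vertex of $B$ lies in a copy of $H$ in $B^1$ or in $B^2$.
\end{itemize}

\begin{lemma}\label{glue}
If $t\ge2$ and $B_1,\ldots,B_t$ are pieces for lists that together contain
$H_1,\ldots,H_k$, then $f(H_1,\ldots,H_k)\le\sum_j n(B_j)$.
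\end{lemma}
\begin{proof}
In the disjoint union, join vertices of different pieces when they have the same
color. Every vertex of color $s$ outside $B_j$ then serves as $z_s$ for $B_j$,
and both colors occur outside $B_j$.
\end{proof}

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one
of them. Let $\sigma(H)$ be the maximum, over pairs of vertices of $H$, of the
number of vertices distinguishing the pair.

\begin{theorem}\label{sigma}
$f(H_1,\ldots,H_k)\le2\sum_i(n_i-1)-\sum_i\sigma(H_i)$.
\end{theorem}
\begin{proof}
Given $H$, define $\widetilde H$ on $V(H)\times\{1,2\}$ by joining $(a,s)$ and
$(b,t)$ when $ab\in E(H)$. Color each vertex by its second coordinate, and let
\[
T(u,s)=\{(a,s):a\in N(u)\}\cup\{(a,3-s):a\notin N[u]\}.
\]
The set $T(u,s)\cup\{z_s\}$ induces a copy of $H$ with $z_s$ in the role of $u$.

Choose a pair $u_1,u_2$ attaining $\sigma(H)$, and let $B$ be induced by
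$T(u_1,1)\cup T(u_2,2)$. The vertices of $B$ with first coordinates $u_1$ and
$u_2$ have different colors, so $B$ is a piece for $H$. The two sets share a
vertex with first coordinate $a$ exactly when $a$ distinguishes $u_1$ and $u_2$.
Thus $n(B)=2(n(H)-1)-\sigma(H)$, and Lemma \ref{glue} applies.
\end{proof}

The saving is small only for graphs that are very sparse or very dense.

\begin{lemma}\label{degree}
$\min\{\Delta(H),\Delta(\ov H)\}\le3\sigma(H)$.
\end{lemma}
\begin{proof}
Let $n=n(H)$, let $u$ have degree $d$, and consider $x\in N(u)$ and
$y\notin N[u]$. If $xy$ is an edge, then $y$ distinguishes $u$ and $x$. Otherwise
$x$ distinguishes $u$ and $y$. Hence $d(n-1-d)\le(n-1)\sigma(H)$, so $d$ or
$n-1-d$ is at most $2\sigma(H)$. Any two degrees differ by at most $\sigma(H)$.
\end{proof}

In particular, equality in Theorem \ref{FMW} forces every $H_i$ to be complete or
edgeless. Of two graphs of the same kind, the smaller can be dropped without
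changing $f$. By Theorem \ref{EGH}, equality therefore holds exactly for the
pairs $K_m,\ov K_n$ with $|\sqrt{m-1}-\sqrt{n-1}|<1$.

The \emph{framing number} $fr(H_1,\ldots,H_k)$ is the least order of a graph in
which every vertex plays every role in some copy of each $H_i$ (see
\cite{CGS,FMW}). Problems 4 and 5 of \cite{FMW} ask for bounds in terms of $f$ on
this number and on its weaker version with one prescribed role in each $H_i$. Let
$g(H_1,\ldots,H_k)$ be the least order of a graph containing a copy of each $H_i$.

\begin{corollary}\label{frame}
For every list of graphs, $g\le f\le fr\le4g$. In particular, $fr\le4f$.
\end{corollary}
\begin{proof}
Only $fr\le 4g$ needs proof. Let $H$ have order $g$ and contain every $H_i$. Join
two copies of $\widetilde H$ as in Lemma \ref{glue}. A vertex of color $s$ in one
copy forms a copy of $H$ with the set $T(u,s)$ of the other, and it plays the
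role of $u$. Here $u\in V(H)$ is arbitrary.
\end{proof}

Our second bound depends only on the orders.

\begin{theorem}\label{unequal}
If $M=n_2+\cdots+n_k$, then $f(H_1,\ldots,H_k)\le2\sum_i n_i-n_1/(60M)$.
\end{theorem}
\begin{proof}
Write $H=H_1$ and $n=n_1$. By Theorem \ref{FMW}, we may assume that $n>240M$. A
vertex $x$ outside a copy $Y$ \emph{imitates} $a\in Y$ if $x$ and $a$ have the
same neighbors in $Y-a$. Then $Y-a+x$ is another copy, whether or not $xa$ is an
edge. We write $X\to Y$ when each vertex of $X$ is made to imitate some vertex
of $Y$.

Take disjoint copies $A_i,A_i'$ of $H_i$ for $i\ge2$, and put
$A_i\to A_j\to A_i'\to A_j'\to A_i$ for $2\le i<j\le k$. Let $A=\bigcup A_i$ and
$A'=\bigcup A_i'$. These $2M$ vertices form an $(H_2,\ldots,H_k)$-full graph.

Choose a maximal family of disjoint sets $D_1,\ldots,D_t$ of size $2M$ in $H$
such that $D_j\subseteq N(u_j)-N[u_j']$ for some vertices $u_j,u_j'$. Let $D$ be
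their union.

\smallskip
\emph{Case 1: $|D|\ge n/2$.} Add two copies $B,B'$ of $H$, identified along $D$.
For all $i\ge2$, put
\[
A\to B,\qquad B-D\to A_i',\qquad A'\to B',\qquad B'-D\to A_i.
\]
No pair is prescribed twice, and only $D$ remains to be covered by
$H_2,\ldots,H_k$. For each $i\ge2$ and $j\le t$, add a copy $Z$ of $H_i$ with
$Z\to A_l$ for all $l\ge2$, and fix $z\in Z$. Let the neighbors of $z$ in $Z$
imitate $u_j$ in $B$, and let the other vertices of $Z$ imitate $u_j'$ in $B$.
Every vertex of $D_j$ now imitates $z$ in $Z$. The graph is full and has order
$2M+2n-|D|+tM\le2M+2n-n/4$.

\smallskip
\emph{Case 2: $|D|<n/2$.} By maximality, $\sigma(H-D)<4M$. By Lemma \ref{degree},
$H-D$ or its complement has maximum degree less than $12M$. Let
$s=\lfloor n/(48M)\rfloor\ge n/(60M)$. In that graph, any $n/4$ vertices contain
an independent $s$-set. Hence $H$ has disjoint $s$-sets $I_0,\ldots,I_M$ that are
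all independent or all cliques.

Add disjoint copies $B$ of $H-I_0$ and $B'$ of $H$. For $1\le j\le M$, regard
$I_j$ as a subset of $B'$, and join it to $B$ so that $B\cup I_j$ is a copy of
$H$. Write $A=\{a_1,\ldots,a_M\}$. For all $i\ge2$ and $1\le j\le M$, put
\[
a_j\to B\cup I_j,\qquad B\to A_i',\qquad A'\to B',\qquad B'\to A_i.
\]
A conflict could arise only between $a_j$ and $I_j$. We avoid it by letting the
vertices of $I_j$ imitate $a_j$ itself in the copy $A_i$ containing $a_j$. The
graph is full and has order $2M+2n-s$.
\end{proof}

\section{A Lower Bound}

Theorem \ref{sigma} and Lemma \ref{degree} tell us to look at sparse and dense
graphs. We choose them so that copies can overlap substantially only by using the
same vertices in the same roles. We then find two vertices for almost every role.
From now on the $H_i$ have disjoint vertex sets, and $d$ and $L$ are positive
integers.

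\begin{definition}
A graph $H$ is \emph{$d$-sparse} if $\Delta(H)<d$, and \emph{$d$-dense} if
$\Delta(\ov H)<d$. A list $H_1,\ldots,H_k$ with $k\ge1$ is \emph{$L$-rigid} if,
for all $i$ and $j$ (possibly equal), every isomorphism from an induced subgraph
of $H_i$ to one of $H_j$ moves at most $L$ vertices. A vertex $a$ of $H$ is
\emph{ambiguous} for $U\subseteq V(H)$ if $N(a)\cap U=N(b)\cap U$ for some other
vertex $b$ of $H$. The graph $H$ is \emph{$L$-resolved} if at most $L$ vertices
are ambiguous for each $U$ with $|U|\ge L$.
\end{definition}

A \emph{collision} of two embeddings $\alpha,\beta$ into the same graph is a pair
$(a,b)$ with $a\ne b$ and $\alpha(a)=\beta(b)$. Two embeddings of members of an
$L$-rigid list have at most $L$ collisions. If two embeddings of $H$ agree on
$U$, then both vertices of each collision are ambiguous for $U$.

An injection $\pi$ that moves at least $3\ell$ points maps some $\ell$-set to a
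disjoint set, since the pairs $\{a,\pi(a)\}$ form a graph of maximum degree at
most 2. Thus a list is $3\ell$-rigid if no two disjoint $\ell$-sets in its members
induce isomorphic graphs.

\begin{lemma}\label{sample}
Let $H_1,\ldots,H_k$ be $L$-rigid, where $k\ge1$, and let $G$ be full for this
list. For each $i$ and $z\in V(G)$, fix an embedding $\phi_{i,z}$ of $H_i$ whose
image $K_{i,z}$ contains $z$. Let $z$ be a random vertex with any distribution,
and let $0<\gamma\le1$. Suppose that for each $i$, either $H_i$ is $d$-sparse and
$\Pr(z\in N(x))\ge\gamma$ for all $x\in V(G)$, or $H_i$ is $d$-dense and
$\Pr(z\notin N[x])\ge\gamma$ for all $x\in V(G)$. Then every $W\subseteq V(G)$
satisfies
\[
n(G)\ge|W|+2\sum_i n_i-\frac{4kd}{\gamma}-\frac{5k^2L}{\gamma^2}
-\frac3\gamma\sum_i\E|W\cap K_{i,z}|.
\]
\end{lemma}
\begin{proof}
For $a\in V(H_i)$ and $x\in V(G)$, let $w(a,x)=\Pr(\phi_{i,z}(a)=x)$. Call $a$
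\emph{heavy} if $w(a,x)>1-\gamma/2$ for some $x$. In the sparse case, the image of
a heavy vertex is adjacent to $z$ with probability at least $\gamma/2$. Since $z$
has fewer than $d$ neighbors in $K_{i,z}$, at most $2d/\gamma$ vertices of $H_i$
are heavy. The dense case is complementary.

For each $a$ that is not heavy, independently choose a two-element set $P_a$ as
follows. Draw one vertex from $w(a,\cdot)$, and draw a second from $w(a,\cdot)$
conditioned on differing from the first. Then
$\Pr(x\in P_a)\le(1+2/\gamma)w(a,x)\le3w(a,x)/\gamma$. Always
\[
n(G)-|W|\ge\sum_a|P_a|-\sum_{\{a,b\}}|P_a\cap P_b|-\sum_a|P_a\cap W|.
\]
The first sum is at least $2\sum n_i-4kd/\gamma$. If $z'$ is an independent copy
of $z$, then $\sum_{a\ne b}\sum_xw(a,x)w(b,x)$ is the expected number of
collisions of $\phi_{i,z}$ and $\phi_{j,z'}$, summed over all $i,j$. This is at
most $k^2L$, so the second sum has expectation at most $9k^2L/(2\gamma^2)$. The
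third has expectation at most $(3/\gamma)\sum_i\E|W\cap K_{i,z}|$.
\end{proof}

When $H_1$ is much larger than the other graphs, $\gamma$ may be too small for
$H_1$. The next lemma doubles $H_1$ separately, while controlling the overlap
with the other graphs.

\begin{lemma}\label{double}
Let $H$ be an $L$-rigid, $L$-resolved graph of order $n$ that is an induced
subgraph of $G$. Let $C$ be the set of vertices fixed by all embeddings of $H$
in $G$.

{\rm(a)} If $|C|\ge L$, then $G$ has a set $W$ of at least $2n-|C|-L$ vertices in
which each $x\in C$ has at most $2d_H(x)$ neighbors.

{\rm(b)} Let $\phi$ be a random embedding of $H$ in $G$, let
$\theta(a)=\Pr(\phi(a)\ne a)$, and let $\rho>0$. Suppose that fewer than $L$
vertices have $\theta(a)<\rho$. Then $G$ has a random set $W$ of at least $2n-6L$
vertices with the following property. If $K\subseteq V(G)$ meets every copy of
$H$ in at most $L$ vertices, then $\E|W\cap K|\le2L+L/\rho$. If also
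$K\subseteq N_G(x)$ for some $x\in V(H)$, then
$\E|W\cap K|\le2L+d_H(x)+\theta(x)L/\rho$.
\end{lemma}
\begin{proof}
(a) For $a\in V(H)-C$, let $\psi(a)$ be the image of $a$ under some embedding that
moves it. Let $W$ consist of $V(H)$ and all $\psi(a)$. All embeddings agree on
$C$, so at most $L$ vertices occur in collisions. For the other $a\notin C$, the
vertices $\psi(a)$ are distinct and lie outside $H$. Finally, $x\in C$ is adjacent
to $\psi(a)$ only if it is adjacent to $a$.

(b) Let $R=\{a:\theta(a)\ge\rho\}$. Let $\phi_0$ be the identity, let
$\phi_1,\phi_2,\ldots$ be independent copies of $\phi$, and let $U_t$ be the set
of vertices fixed by all of $\phi_0,\ldots,\phi_t$. Let $t\ge0$ be least such that
some embedding $\phi^*$ fixes fewer than $L$ vertices of $U_t$. Almost surely
every vertex of $R$ is eventually moved, and then $t$ exists. If $a\in R$ is moved
by one of $\phi_1,\ldots,\phi_t,\phi^*$, let $\psi(a)$ be its image under the
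first that moves it. This defines $\psi$ on at least $n-2L$ vertices. Let $W$
consist of $V(H)$ and all $\psi(a)$.

If $t\ge1$, then by minimality $\phi_0,\ldots,\phi_t$ have at least $L$ common
fixed vertices, and so do $\phi_0,\ldots,\phi_{t-1},\phi^*$. Within each of these
two families, at most $L$ vertices occur in collisions. The only remaining pair is
$\phi_t,\phi^*$, whose collisions involve at most $2L$ vertices. (For $t=0$ this
is the only pair.) With at most $4L$ exceptions, the vertices $\psi(a)$ are
therefore distinct and outside $H$. Thus $|W|\ge2n-6L$.

The images of $\phi_0$ and $\phi^*$ contain at most $2L$ vertices of $K$. Every
other vertex of $W$ is the image of some $a\in R$ under the first term of the
infinite sequence $\phi_1,\phi_2,\ldots$ that moves $a$. That image lies in $K$
with probability
\[
\Pr(\phi(a)\in K\mid\phi(a)\ne a)\le\Pr(\phi(a)\in K)/\rho.
\]
These bounds sum to at most $L/\rho$. If $K\subseteq N_G(x)$ and
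$a\notin N_H(x)$, then $\phi(a)\in K$ forces $\phi(x)\ne x$. The terms with
$a\notin N_H(x)$ then sum to at most $\theta(x)L/\rho$, and each neighbor of $x$
in $H$ contributes at most 1.
\end{proof}

\begin{lemma}\label{criterion}
Let $H_1,\ldots,H_k$ be $L$-rigid, with $n_1\ge\cdots\ge n_k$, $n_2\ge8d$, and
$L\ge4kd$. If $H_1$ is $d$-sparse and $L$-resolved and $H_2,\ldots,H_k$ are
$d$-dense, then $f(H_1,\ldots,H_k)\ge2\sum n_i-O_k(L)$.
\end{lemma}
\begin{proof}
Write $H=H_1$ and $n=n_1$; we may assume that $n\ge L$. Let $G$ be a full graph of
minimum order, so $n(G)\le2kn$. Regard $H$ as an induced subgraph of $G$, and
define $C$ as in Lemma \ref{double}.

\smallskip
\emph{Case 1: $|C|\ge L$.} Take $W$ from Lemma \ref{double}(a). Each vertex of $C$
lies in a copy of $H_2$, so it has at least $n_2-3d$ neighbors outside $W$. Each
vertex of $G$ lies in a copy of $H$, which contains $C$, so it has fewer than $d$
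neighbors in $C$. Hence
\[
n(G)\ge2n-|C|-L+\frac{|C|(n_2-3d)}d\ge2n-L+2kn_2.
\]

\emph{Case 2: $|C|<L$.} Consider the following game. One player chooses a random
embedding $\phi$ of $H$. The other chooses a probability measure $\nu$ on $V(H)$
giving each vertex mass at most $1/L$. The first player receives the expected
measure of the set of vertices moved by $\phi$. By the minimax theorem, the game
has a value $\rho$ and optimal strategies $\phi$ and $\nu$.

Every embedding moves a set of $\nu$-measure at most $\rho$. Hence
$\sum_x\nu(x)\theta(x)\le\rho$, and $\rho>0$ because $\nu(C)<1$. Also, fewer than
$L$ vertices have $\theta(a)<\rho$, since otherwise the uniform measure on them
would hold $\phi$ below $\rho$. Take $W$ from Lemma \ref{double}(b). For $i\ge2$
and $z\in V(G)$, fix a copy $K_{i,z}$ of $H_i$ containing $z$. By rigidity, it
meets each copy of $H$ in at most $L$ vertices. We now choose $z$ at random,
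independently of $W$.

If $\rho\ge1/2$, let $z$ be uniform on $V(G)$. Each vertex $x$ has at least
$n-d\ge n/2$ nonneighbors, so $\Pr(z\notin N[x])\ge1/(4k)$. Lemma \ref{double}(b)
gives $\E|W\cap K_{i,z}|\le4L$.

If $\rho<1/2$, let $z$ have distribution $\nu$. For $x\in V(G)$, an embedding of
$H$ whose image contains $x$ fixes at most $d$ vertices of $N[x]$. Hence
$\Pr(z\in N[x])\le\rho+d/L\le3/4$. At most $d$ vertices of $K_{i,z}$ lie outside
$N(z)$, so
\[
\E|W\cap K_{i,z}|\le2L+2d+\frac L\rho\sum_x\nu(x)\theta(x)\le4L.
\]

In either event, apply Lemma \ref{sample} to $H_2,\ldots,H_k$ with
$\gamma=1/(4k)$ and average over $W$. Since $|W|\ge2n-6L$, the bound follows.
\end{proof}

Random graphs have the required properties.

\begin{lemma}\label{random}
For large $N$ and $3\le d\le N^{2/3}$, there is a $d$-sparse graph of order $N$
with at most $d^3$ triangles that is $L$-rigid and $L$-resolved, where
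$L=6\lceil1000N(\log d)/d\rceil$.
\end{lemma}
\begin{proof}
Let $\ell=L/6$ and $p=d/(16N)$, and consider the random graph $G(2N,p)$. By
Markov's inequality, with probability at least $1/2$ it has at most $d^3$
triangles and at most $N$ vertices of degree at least $d$. The other two
properties pass to induced subgraphs, so it suffices to prove that they hold with
probability $1-o(1)$.

There are at most $(2eN/\ell)^\ell\le d^\ell$ sets of size $\ell$. The expected
number of edges inside such a set, or between two disjoint ones, is at least
$30\ell\log d$. By Chernoff's bound, the actual number is below $12\ell$ with
probability at most $d^{-3\ell}$. Thus with probability $1-o(1)$ all these numbers
are at least $12\ell$.

If rigidity fails, then some bijection between disjoint $\ell$-sets $S$ and $S'$
is an isomorphism. If the graph is not $L$-resolved, then more than $6\ell$
vertices are ambiguous for some $\ell$-set $U$. They include $2\ell$ disjoint
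pairs having equal neighborhoods in $U$, and $\ell$ of these pairs avoid $U$. This
gives disjoint $\ell$-sets $S,S',U$ and a bijection $S\to S'$ preserving adjacency
to $U$.

Fix the sets and the bijection, and expose the edges inside $S$, or between $S$
and $U$, respectively. If there are at least $12\ell$ of them, then their images
are all edges with probability at most $p^{12\ell}$. Finally,
$(2N)^{3\ell}p^{12\ell}\le(8/N)^\ell=o(1)$.
\end{proof}

Together with Theorem \ref{unequal}, the next result proves (\ref{main}).

\begin{theorem}\label{lower}
If $n_1\ge\cdots\ge n_k\ge2$, then
\[
F(n_1,\ldots,n_k)\ge2\sum_i n_i
-O_k\Big(\frac{n_1\log n_2}{n_2}+\sqrt{n_1\log n_1}\Big).
\]
\end{theorem}
\begin{proof}
We may assume that $n_2$ is large. Apply Lemma \ref{random} with $N=\sum n_i$ and
$d=\lfloor\min\{n_2/8,\sqrt{N\log N}\}\rfloor$. Split the resulting graph into
induced subgraphs of orders $n_1,\ldots,n_k$, and complement all but the first. A
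graph that is both $d$-sparse and $d$-dense has fewer than $2d$ vertices. Hence
Lemma \ref{criterion} applies with $\max\{L,4kd\}$ in place of $L$.
\end{proof}

\begin{corollary}
If $n$ is large and $3\le m\le n-n^{4/5}$, then $F(m,n)>f(K_m,\ov K_n)$.
\end{corollary}
\begin{proof}
Theorem \ref{EGH} gives
\[
f(K_m,\ov K_n)\le2(m+n)-(\sqrt n-\sqrt m)^2\le2(m+n)-n^{3/5}/4.
\]
Thus Theorem \ref{lower} suffices when $m\ge\sqrt n$.

For $m<\sqrt n$ we have $f(K_m,\ov K_n)=(1+o(1))n$. Fix $d$ so large that Lemma
\ref{random} gives a graph $H$ of order $n$ with $L\le n/12$. Let $G$ be a
$(K_m,H)$-full graph of order $n+t$. Lemma \ref{double} yields $t\ge n/2-|C|$;
when $|C|<L$, use part (b) with a uniformly random embedding and a sufficiently
small $\rho$. Since $m\ge3$, all but at most $3d^3$ vertices of $C$ have a
neighbor outside $H$. Every vertex has fewer than $d$ neighbors in $C$, so
$|C|\le dt+3d^3$. Therefore $t\ge(n/2-3d^3)/(d+1)$, which is linear in $n$.
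\end{proof}

\section{Graphs of Equal Order}

When Theorem \ref{sigma} saves little and $k\ge3$, at least two of the graphs are
sparse or at least two are dense. Such graphs can share vertices.

\begin{lemma}\label{overlap}
Let $H_1,\ldots,H_h$ have order $n$, where $h\ge2$, and let $u_i\in V(H_i)$ have
degree at most $\Delta$. Suppose that each $H_i-N[u_i]$ has $h-1$ disjoint
$s$-sets, where $s\ge1$, and that these $h(h-1)$ sets are all independent or all
cliques. Then the list has a piece of order at most
$2h(n-1)-\binom h2s+h\Delta$ that is itself full.
\end{lemma}
\begin{proof}
Name the sets in $H_i$ as $I_{ij}$, for $j\ne i$. Form $X$ from the graphs
$H_i-u_i$ by identifying $I_{ij}$ with $I_{ji}$ for all $i<j$. Each $H_i-u_i$ is
an induced subgraph of $X$. Let $X^+=\bigcup N(u_i)\subseteq X$. For each $i$, add
a new copy $R_i$ of $H_i-N[u_i]$ and two new copies $P_i,Q_i$ of $N(u_i)$, so that
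$R_i\cup P_i$ and $R_i\cup Q_i$ both induce $H_i-u_i$. Join $P_i$ completely to
$X^+$ and to every $R_j$ with $j\ne i$. Join $Q_i$ completely to $X$ and to every
$Q_j$ with $j\ne i$. The order is as claimed.

The following vertices play the role of $u_i$ for the indicated copy of $H_i-u_i$:
\[
\begin{array}{ll}
X,\text{ and }Q_j\text{ for }j\ne i&\text{for }R_i\cup Q_i,\\
R_j\text{ for }j\ne i&\text{for }R_i\cup P_i,\\
P_j\text{ for all }j&\text{for the copy in }X.
\end{array}
\]
The resulting copies of $H_i$ cover all vertices, so the graph is full. Give color
1 to $X^+\cup\bigcup R_i$ and color 2 to the rest. Then $z_1$ completes each copy
in $X$, and $z_2$ completes each $R_i\cup P_i$.
\end{proof}

By Lemma \ref{glue} and the pieces from Theorem \ref{sigma}, such a sublist lowers
the bound of Theorem \ref{FMW} by at least $\binom h2s-h\Delta$. The savings from
disjoint sublists add. For the lower bound we need only rigidity.

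\begin{lemma}\label{balanced}
Let $H_1,\ldots,H_k$ be an $L$-rigid list of graphs of order $n$. If
$\lfloor k/2\rfloor$ of them are $d$-dense and the others are $d$-sparse, then
$f(H_1,\ldots,H_k)\ge2kn-32kd-320k^2L$.
\end{lemma}
\begin{proof}
We may assume that $d+kL\le n/4$. Let $G$ be a full graph of minimum order, so
$n(G)\le2kn$. Each vertex lies in copies of at least $k/3$ dense members of the
list, and these copies pairwise share at most $L$ vertices. Its degree is thus at
least $(k/3)(n-d-kL)\ge n(G)/8$. The same holds in $\ov G$. Apply Lemma
\ref{sample} with $z$ uniform, $\gamma=1/8$, and $W=\emptyset$.
\end{proof}

The graphs of Lemma \ref{random} lose a logarithmic factor, which is forced by the
independent sets of $G(N,p)$. A different random model avoids this loss.

\begin{lemma}\label{labels}
Fix a positive integer $b$, and let $r=9b$. If $v$ is a sufficiently large
integer, $v^2\le n$, and $kn\le v^b$, then there is a list as in Lemma
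\ref{balanced} with $d=\lceil2rn/v\rceil$ and $L=12rv$.
\end{lemma}
\begin{proof}
Let $V$ be the union of disjoint $n$-sets $V_1,\ldots,V_k$. Let $\Lambda$ be the
random graph on $V$ with edge probability $1-v^{-1/4}$. Independently give each
$x\in V$ uniformly random labels $x_1,\ldots,x_r\in\{1,\ldots,v\}$. Let $\Gamma$
consist of the edges $xy$ of $\Lambda$ such that $x_j=y_j$ for some $j$. Our list
consists of the graphs $\Gamma[V_i]$, with $\lfloor k/2\rfloor$ of them
complemented.

By Chernoff's bound, all $\Gamma[V_i]$ are $d$-sparse with probability $1-o(1)$ as
$v\to\infty$. The expected number of independent $(r+1)$-sets in $\Lambda$ is at
most $v^{(r+1)(b-r/8)}=o(1)$. Let $\ell=2rv$. It remains to exclude disjoint
$2\ell$-sets $S,S'$ such that $\Gamma[S']$ is isomorphic to $\Gamma[S]$ or to its
complement. By symmetry, let $\Gamma[S']$ have at least as many edges as
$\Gamma[S]$.

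\smallskip
\emph{Case 1: $\Gamma[S']$ has at least $\ell\sqrt v/2$ edges.} This always holds
for complementary graphs. Fix the sets, the bijection, and whether we complement;
there are at most $2v^{4b\ell}$ choices. Exposing $\Gamma[S]$ determines the graph
that $\Gamma[S']$ must equal, and all its edges must lie in $\Lambda$. The total
probability is at most $2v^{4b\ell}\exp(-\ell v^{1/4}/2)=o(1)$.

\smallskip
\emph{Case 2: $\Gamma[S']$ has fewer edges.} At least half of its vertices have
degree at most $\sqrt v$. We may thus pass to disjoint $\ell$-sets $S,S'$ inducing
isomorphic graphs of maximum degree at most $\sqrt v$. Fix these sets and the
bijection, in at most $v^{2b\ell}$ ways. Expose $\Lambda$ and the labels on $S$.
This determines the graph $J$ that $\Gamma[S']$ must equal. We may assume that
$\Delta(J)\le\sqrt v$ and that $\Lambda$ has no independent $(r+1)$-set.

Expose the labels on $S'$ one vertex at a time. Call $(x,j)$ a \emph{hit} if
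$x_j=y_j$ for some earlier neighbor $y$ of $x$ in $J$. Given the labels exposed
before it, each pair is a hit with probability at most $v^{-1/2}$.

Suppose that $\Gamma[S']=J$, and fix $j$. The vertices $x$ with a given value of
$x_j$ for which $(x,j)$ is not a hit are independent in $\Gamma$. Since they share
a label, they are also independent in $\Lambda$. Hence at most $rv=\ell/2$ of the
pairs $(x,j)$ are not hits, and in all there are at least $r\ell/2$ hits. The
total probability is at most
$v^{2b\ell}2^{r\ell}v^{-r\ell/4}=(2^rv^{-b/4})^\ell=o(1)$.
\end{proof}

\begin{theorem}\label{equal}
If $3\le k\le n/16$, then
\[
F_k(n)\le2k(n-1)-\tfrac1{200}k^{3/2}n^{1/2}.
\]
If $\varepsilon>0$ is fixed, $n$ is large, and $3\le k\le n^{1-\varepsilon}$, then
$F_k(n)=2kn-\Theta_\varepsilon(k^{3/2}n^{1/2})$.
\end{theorem}
\begin{proof}
Let $T=\sqrt{kn}/50$. If at least $k/4$ of the graphs have $\sigma\ge T$, then
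Theorem \ref{sigma} gives the upper bound. Otherwise, after complementing all the
graphs if necessary, Lemma \ref{degree} gives $h>3k/8$ of them with maximum degree
at most $3T$. Note that $h\ge2$.

Let $s=\lfloor\sqrt{n/k}\rfloor\ge\frac45\sqrt{n/k}$. Since $s(3T+1)\le n/2$, any
$n/2$ vertices of such a graph contain an independent $s$-set. Since also
$3T+1+hs\le n/2$, the sets required by Lemma \ref{overlap} can be chosen greedily.
The saving is at least
\[
\binom h2s-3Th\ge h\Big(\frac{hs}4-3T\Big)
\ge\frac{3k}8\Big(\frac3{40}-\frac3{50}\Big)\sqrt{kn}
>\frac{k^{3/2}n^{1/2}}{200}.
\]

For the lower bound, apply Lemmas \ref{balanced} and \ref{labels} with
$v=\lfloor\sqrt{n/k}\rfloor$ and $b=\lceil5/\varepsilon\rceil$. Both $kd$ and
$k^2L$ are $O_\varepsilon(k^{3/2}n^{1/2})$.
\end{proof}

For longer lists, even the leading term of Theorem \ref{FMW} can be improved. The
construction in (b) below places homogeneous sets on the points of a design. It
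follows the use of designs in \cite{FMW} and, more closely, the construction of
Gavoille and Jacques \cite{GJ} for graphs of small chromatic number.

\begin{theorem}\label{many}
Let $n\to\infty$ and $k=k(n)\ge2$.

{\rm(a)} $F_k(n)\sim2kn$ if and only if $k=o(n/\log n)$.

{\rm(b)} If $k\le2^{n/2}$, then
$F_k(n)=\Theta\big(\min\{kn,\ n^2/\log n+n\sqrt k\}\big)$.
\end{theorem}
\begin{proof}
We begin with the lower bounds. Fix $0<p\le1/2$, and suppose that $k\le n$. Take
$k$ independent copies of $G(n,p)$. With probability $1-o(1)$ they are all
$\lceil2pn\rceil$-sparse. Complement $\lfloor k/2\rfloor$ of them. For
$\ell=\lceil10(\log n)/p\rceil$, the expected number of isomorphisms between
disjoint $\ell$-sets is at most $(kn)^{2\ell}(1-p)^{\binom\ell2}=o(1)$. Lemma
\ref{balanced} gives
\[
F_k(n)\ge2kn-64pkn-O(k^2(\log n)/p).
\]
Since $p$ is arbitrary, this proves sufficiency in (a). Taking $p=1/128$ and using
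monotonicity in $k$, we also obtain $F_k(n)=\Omega(\min\{kn,n^2/\log n\})$ for
all $k$.

Next we use a standard count. If $N=F_k(n)$, then every list of $k$ labeled graphs
of order $n$ embeds in some graph of order $N$. Hence
$2^{k\binom n2}\le2^{\binom N2}N^{kn}$. If $k\le2^{n/2}$ and $N<n\sqrt k$, then
$\log_2N\le n/4+\log_2n$, and the inequality forces $N\ge n\sqrt k/2$. This
completes the lower bound in (b).

For the upper bounds, let $s=\lceil\frac12\log n\rceil$. By the
Erd\H{o}s--Szekeres bound for Ramsey numbers, any $4^s=O(n^{0.7})$ vertices
contain a homogeneous $s$-set.

For necessity in (a), fix $0<\varepsilon<1$, let $k\ge\varepsilon n/\log n$, and
put $\eta=\varepsilon/1000$. If half of the graphs have $\sigma\ge\eta n$, then
Theorem \ref{sigma} saves $\eta kn/2$. Otherwise we may assume that at least $k/4$
have maximum degree at most $3\eta n$. Outside a closed neighborhood, each of
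these has at least $n/(3s)$ disjoint homogeneous $s$-sets of one kind. The kind is
the same for at least $k/8$ graphs. At least $k/16$ of those can be split into
sublists of size $h=\lfloor\varepsilon n/(8\log n)\rfloor$. By Lemma
\ref{overlap}, each sublist saves at least
$\binom h2s-3\eta nh\ge\varepsilon hn/40$. In both cases we save
$\Omega(\varepsilon kn)$.

For (b), by Theorem \ref{FMW} and Corollary \ref{frame} it suffices to show that
$g=O(n^2/\log n+n\sqrt k)$. Partition each $H_i$ into at most
$t=\lceil n/s\rceil+4^s$ homogeneous sets of size at most $s$. Choose a prime $q$
with $\max\{2t,\sqrt k\}\le q=O(t+\sqrt k)$. Replace each point $(x,y)$ of
$\{1,\ldots,2t\}\times\mathbb F_q$ by $s$ vertices, forming a clique if $x\le t$
and an independent set otherwise. Give each $H_i$ its own line $y=ax+b$, place its
homogeneous sets at distinct points of the proper kind on that line, and add the
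edges of $H_i$. Two lines share at most one point, so every $H_i$ is an induced
subgraph. The order is $2tqs=O(nq)$.
\end{proof}

\section{Open Problems}

The first question concerns the main gap left by (\ref{main}).

\smallskip\noindent
1. What is the order of $2(m+n)-F(m,n)$? For $m\le\sqrt n$ it lies between
$\Omega(n/m)$ and $O(n(\log m)/m)$. For $n=2m$ we know that it is
$O(\sqrt{n\log n})$, but not whether it is bounded.

\smallskip\noindent
2. For fixed $k\ge3$, does $(2kn-F_k(n))/\sqrt n$ converge?

\smallskip\noindent
3. What is the order of $2kn-F_k(n)$ when $k=n^{1-o(1)}$ and $k=o(n/\log n)$? By
Theorem \ref{many}(a), the formula of Theorem \ref{equal} fails when $k$ has order
$n/\log n$.

\smallskip\noindent
4. Is 4 the best constant in the inequality $fr\le4f$?

\end{document}
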